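\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Local systems of twisted vertex operators]
{A short proof of the theorem on local systems of twisted vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Li's theorem that a local system of $\Z_T$-twisted vertex operators on a super vector space $M$ is a vertex superalgebra with $M$ as a twisted module. The Jacobi identity of the local system is inherited from $M$. After two given operators are multiplied by suitable powers of $z$, a given vector of $M$ behaves as a vacuum vector for them, and evaluation at that vector turns their adjoint action into a translate of their action on $M$.
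\end{abstract}

\maketitle

\section{Introduction}

In \cite{Li2}, Li showed that a maximal space of mutually local vertex operators on a super vector space $M$ is a vertex superalgebra, for which $M$ is a module. In \cite{Li3} he extended this to twisted vertex operators, and used the extension to construct twisted modules for the Neveu--Schwarz and affine vertex operator superalgebras. Here we give a short proof of the twisted theorem from the definitions. The untwisted theorem is not assumed.

Fix a positive integer $T$, and let $F=\Hom(M,M((z^{1/T})))$. Let $F^k$ consist of the elements of $F$ whose exponents all lie in $-k/T+\Z$, and let $\sigma$ act on $F^k$ as $e^{2\pi\sqrt{-1}k/T}$. A \emph{local system} is a maximal $\Z_2$-graded subspace $A\subseteq F$ whose homogeneous elements are mutually local. For mutually local $a\in F^k$ and $b\in F$, the product of \cite[(3.7)]{Li3} is
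\begin{multline}\label{li}
Y(a,x)b=\Res_{z_1}\Bigl(\frac{z_1-x}{z}\Bigr)^{k/T}
\Bigl(x^{-1}\delta\Bigl(\frac{z_1-z}{x}\Bigr)a(z_1)b(z)\\
-(-1)^{|a||b|}x^{-1}\delta\Bigl(\frac{z-z_1}{-x}\Bigr)b(z)a(z_1)\Bigr).
\end{multline}
The main theorem of \cite{Li3}, Theorem 3.14 there, states that this product makes $A$ a vertex superalgebra with automorphism $\sigma$, and makes $M$ a $\sigma$-twisted $A$-module. It is Theorem \ref{main} below.

The main difficulty is the Jacobi identity for the adjoint operators $Y(a,x)$ on $A$. Li expands their double products to prove that they are local. He then uses two equivalences of axiom systems, one for algebras and one for twisted modules. Bakalov \cite{B} defines the product by a Taylor expansion, proves locality of the adjoint operators by a computation in three variables, and concludes through the locality axioms. For $T=1$, Matsuo and Nagatomo \cite{MN} obtain the Jacobi identity directly, by re-expanding the six orderings of a triple product. Roitman \cite{R} deduces the vertex algebra axioms for twisted operators from the untwisted theorem, which he quotes, by polynomial interpolation in the exponents.

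Our argument runs as follows. A local system is stable under multiplication by $z^{\pm1/T}$, and the twisted Jacobi identity on $M$ is just the rule $Y(z^ma,x)=(z+x)^mY(a,x)$. By this rule, to test the Jacobi identity of $A$ on a vector $u\in M$, we may rescale $a$ and $b$ so that $a(z)u$ and $b(z)u$ lie in $M[[z]]$. This one step removes both the twist and the poles at $u$. For such $a$ and any $c\in A$,
\begin{equation}\label{idea}
(Y(a,x)c)(z)\,u=a(x+z)\,c(z)u .
\end{equation}
So the Jacobi identity of $A$, evaluated at $u$, is the Jacobi identity on $M$ translated by $z$. We never prove locality of the adjoint operators, and we use no equivalence of axiom systems. No triple product is reordered except in Dong's lemma.

The closest earlier work is \cite{R}. The observation that scalar series preserve locality is there, and so is the definition of the product by the rule above. The same rule appears in the theory of vertex algebras over differential rings (\cite{Li5}, \cite{MGP}). Lemma \ref{dong} is Dong's lemma (\cite{Li2}, \cite{Li3}), with its usual proof. Formula \eqref{idea} is weak associativity \cite[(2.36)]{Li3} in the case where no clearing factor is needed. It is analogous to the module map defined by a vacuum-like vector \cite{Li1}, and, as we recall it, weak associativity at a fixed vector is also used to study adjoint operators in \cite{Li4}. What we have not seen elsewhere is the use of rescaling to make an arbitrary vector a vacuum, so that the whole Jacobi identity can be pulled back from $M$.

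Section 2 fixes the definitions. Section 3 proves the theorem and then derives its companions, Corollary 3.15 and Proposition 3.17 of \cite{Li3}.

\section{Vertex superalgebras and their twisted modules}

All vector spaces are over $\C$. The word \emph{homogeneous} refers to the $\Z_2$-grading, and $\varepsilon_{a,b}=(-1)^{|a||b|}$. Powers of a binomial are expanded in nonnegative integral powers of the second summand, so $f(z+x)=e^{x\partial_z}f(z)$. With $\delta(z)=\sum_{n\in\Z}z^n$, put
\begin{align*}
\delta_1&=x_0^{-1}\delta\Bigl(\frac{x_1-x_2}{x_0}\Bigr)=\sum_{n\in\Z}x_0^{-n-1}(x_1-x_2)^n,\\
\delta_2&=x_0^{-1}\delta\Bigl(\frac{x_2-x_1}{-x_0}\Bigr)=\sum_{n\in\Z}x_0^{-n-1}(-x_2+x_1)^n,\\
\delta_3&=x_2^{-1}\delta\Bigl(\frac{x_1-x_0}{x_2}\Bigr)=\sum_{n\in\Z}x_2^{-n-1}(x_1-x_0)^n.
\end{align*}
We need three facts about these series:
\begin{gather}
(\partial_{x_1}+\partial_{x_2})\delta_i=0\qquad(i=1,2,3),\label{d1}\\
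x_1\delta_3=(x_2+x_0)\delta_3,\label{d2}\\
\Res_{x_1}x_1^m\Bigl(\frac{x_1-x_0}{x_2}\Bigr)^{-k/T}\delta_3=(x_2+x_0)^m
\qquad(m\in k/T+\Z).\label{d3}
\end{gather}
The first two can be read off from the sums. The third is the identity $(-1)^i\binom{i-m-1}{i}=\binom{m}{i}$.

\begin{defi}
A \emph{vertex superalgebra} is a $\Z_2$-graded space $V$ with an even vector $\one$ and a parity-preserving bilinear product $Y(a,x)b=\sum_{n\in\Z}a_nb\,x^{-n-1}\in V((x))$ satisfying the following conditions. First, $Y(\one,x)=\Id$ and $Y(a,x)\one\in a+xV[[x]]$. Second, for homogeneous $a,b$ the series
\[
J(a,b)=\delta_1Y(a,x_1)Y(b,x_2)-\varepsilon_{a,b}\,\delta_2Y(b,x_2)Y(a,x_1)-\delta_3Y(Y(a,x_0)b,x_2)
\]
vanishes. This is the \emph{Jacobi identity}.
\end{defi}

\begin{rema}\label{D}
The definition in \cite{Li3} also asks for an operator $D$ with $[D,Y(a,x)]=Y(Da,x)=\partial_xY(a,x)$. The operator $Da=a_{-2}\one$ always has this property. Indeed, $\Res_{x_1}J(a,b)=0$ reads
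\[
(a_rb)_q=\sum_{i\ge0}(-1)^i\binom ri\bigl(a_{r-i}b_{q+i}-(-1)^r\varepsilon_{a,b}\,b_{q+r-i}a_i\bigr).
\]
Taking $b=\one$ and $r=-2$ gives $(Da)_q=-q\,a_{q-1}$. Taking $q=-2$ and applying both sides to $\one$ gives $D(a_rb)=a_rDb-r\,a_{r-1}b$.
\end{rema}

Let $M$ be a $\Z_2$-graded space, and let $F=\bigoplus_{k\in\Z_T}F^k$ and $\sigma$ be as in the introduction. We write an element of $F$ as $a$ or $a(z)$. For homogeneous $a,b\in F$ and $n\in\Z$, put
\[
[a(z_1),b(z_2)]_n=(z_1-z_2)^na(z_1)b(z_2)-\varepsilon_{a,b}(-z_2+z_1)^nb(z_2)a(z_1).
\]
Applied to a vector, the two terms lie in $M((z_1^{1/T}))((z_2^{1/T}))$ and $M((z_2^{1/T}))((z_1^{1/T}))$ respectively. Multiplication by $z_1-z_2$ raises $n$ by one.

\begin{defi}
Let $\tau$ be an automorphism of a vertex superalgebra $V$ with $\tau^T=1$, and let $V^k$ be its eigenspace for $e^{2\pi\sqrt{-1}k/T}$. A \emph{$\tau$-twisted $V$-module} structure on $M$ is a parity-preserving linear map $Y_M\colon V\to F$ such that $Y_M(\one,z)=\Id$, $Y_M(V^k)\subseteq F^k$, and
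\begin{multline}\label{tj}
\delta_1Y_M(a,x_1)Y_M(b,x_2)-\varepsilon_{a,b}\,\delta_2Y_M(b,x_2)Y_M(a,x_1)\\
=\Bigl(\frac{x_1-x_0}{x_2}\Bigr)^{-k/T}\delta_3\,Y_M(Y(a,x_0)b,x_2)
\end{multline}
for homogeneous $a\in V^k$ and $b\in V$. If in addition $d$ is an even endomorphism of $M$ with $[d,Y_M(a,z)]=Y_M(Da,z)=\partial_zY_M(a,z)$, we speak of the twisted module $(M,d)$.
\end{defi}

Only the powers $x_1^{-m-1}$ with $m\in k/T+\Z$ occur in \eqref{tj}. Comparing their coefficients by \eqref{d3}, we see that \eqref{tj} says exactly that, for all such $m$,
\begin{equation}\label{tj2}
\sum_{n\in\Z}x^{-n-1}\Res_{z_1}z_1^m[Y_M(a,z_1),Y_M(b,z)]_n=(z+x)^m\,Y_M(Y(a,x)b,z).
\end{equation}

\section{Local systems and their Jacobi identity}

\begin{defi}
Homogeneous $a,b\in F$ are \emph{local} if $[a(z_1),b(z_2)]_N=0$ for some $N\ge0$. A $\Z_2$-graded subspace of $F$ is \emph{local} if any two of its homogeneous elements, distinct or not, are local. A \emph{local system} on $M$ is a maximal local subspace.
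\end{defi}

By Zorn's lemma, every local subspace lies in a local system. From now on $A$ is a local system on $M$. We put $A^k=A\cap F^k$, $I=\Id_M$ and $S=\C[z^{1/T},z^{-1/T}]$.

\begin{lemma}\label{scalars}
We have $I\in A$, $A=\bigoplus_{k\in\Z_T}A^k$ and $A^k=z^{-k/T}A^0$. In particular, $A$ is an $S$-module and is stable under $\sigma$.
\end{lemma}

\begin{proof}
Multiplication by $(z_1-z_2)^N$ preserves the classes of the exponents modulo $\Z$. Hence a relation $[a(z_1),b(z_2)]_N=0$ also holds for the components of $a$ and $b$ in the spaces $F^k$. It survives multiplication by $f(z_1)g(z_2)$ for $f,g\in S$, and $I$ is local with everything. So the $S$-module generated by $I$ and the components of the elements of $A$ is local. By maximality it equals $A$.
\end{proof}

The same argument shows that we get the same local systems if, as in the introduction of \cite{Li3}, we consider only $(\Z_2\times\Z_T)$-graded subspaces.

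We now define the product. For homogeneous $a\in A^0$ and $b\in A$, put
\begin{equation}\label{prod0}
a_nb=\Res_{z_1}[a(z_1),b(z)]_n\in F,\qquad Y(a,x)b=\sum_{n\in\Z}a_nb\,x^{-n-1}.
\end{equation}
By locality, $Y(a,x)b\in F((x))$. Writing $z_1=z+(z_1-z)$ gives $(za)_nb=z(a_nb)+a_{n+1}b$, that is, $Y(za,x)b=(z+x)Y(a,x)b$. So for $a\in A^k$ the series
\begin{equation}\label{prod}
Y(a,x)b=(z+x)^{-m}\,Y(z^ma,x)b\in F((x))\qquad(m\in k/T+\Z)
\end{equation}
does not depend on $m$. We take this as the definition, extend it bilinearly, and again write $a_nb$ for the coefficients. By construction,
\begin{equation}\label{rule}
Y(fa,x)\,gb=f(z+x)\,g(z)\,Y(a,x)b\qquad(f,g\in S,\ a,b\in A).
\end{equation}

\begin{lemma}\label{tautology}
For homogeneous $a\in A^k$ and $b\in A$, identity \eqref{tj} holds with $Y_M(c,z)=c(z)$ for $c\in F$. The product \eqref{prod} coincides with \eqref{li}.
\end{lemma}

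\begin{proof}
The left side of \eqref{tj2} is $Y(z^ma,x)b$, so \eqref{tj2} is the definition \eqref{prod}. Multiplying \eqref{tj} by $((x_1-x_0)/x_2)^{k/T}$ and using $\Res_{x_1}\delta_3=1$, we obtain \eqref{li}.
\end{proof}

\begin{lemma}\label{dong}
If $a\in A^j$ and $b\in A^k$, then $a_nb\in A^{j+k}$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{scalars} and \eqref{rule}, we may assume that $a,b$ are homogeneous elements of $A^0$. Then $a_nb\in F^0$. Let $c\in F$ be homogeneous and local with $a$ and $b$, and consider the supercommutator
\[
X=\bigl[\,[a(z_1),b(z_2)]_n\,,\,c(z_3)\bigr].
\]
A power of $z_1-z_2$ kills $X$. So does $(z_1-z_3)^N(z_2-z_3)^N$ for large $N$, because this factor lets $c(z_3)$ pass both $a(z_1)$ and $b(z_2)$. Thus $(z_2-z_3)^NX$ is killed by powers of $z_1-z_3$ and of $z_1-z_2$, hence by a power of their difference $z_2-z_3$. Taking $\Res_{z_1}$, we see that $a_nb$ is local with $c$.

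This applies to every homogeneous $c\in A$, in particular to $a$ and $b$. It therefore also applies to $c=a_nb$. So $A+\C\,a_nb$ is local, and $a_nb\in A$ by maximality.
\end{proof}

For a homogeneous vector $u\in M$, put
\[
A_u=\{a\in A^0\mid a(z)u\in M[[z]]\},
\]
and define $e_u\colon A\to M((z^{1/T}))$ by $e_u(c)=c(z)u$. The map $e_u$ is $S$-linear, and an element of $A$ that is killed by every $e_u$ is zero. Every $a\in A^k$ has the form $f\tilde a$, where $f$ is a power of $z^{1/T}$ and $\tilde a\in A_u$.

\begin{lemma}\label{eval}
For $a\in A_u$ and $c\in A$,
\begin{equation}\label{ev}
e_u(Y(a,x)c)=a(x+z)\,e_u(c).
\end{equation}
If also $c\in A_u$, then $a_nc\in A_u$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
The series $(-z+z_1)^nc(z)a(z_1)u$ contains no negative power of $z_1$. Hence
\[
e_u(a_nc)=\Res_{z_1}(z_1-z)^na(z_1)\,e_u(c).
\]
This lies in $M[[z]]$ if $e_u(c)$ does, which gives the second assertion. The first follows because $\sum_nx^{-n-1}\Res_{z_1}(z_1-z)^na(z_1)=a(x+z)$, by \eqref{d3} with $k=0$.
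\end{proof}

\begin{theo}\label{main}
Let $A$ be a local system of $\Z_T$-twisted vertex operators on a $\Z_2$-graded space $M$. With the product \eqref{li}, $A$ is a vertex superalgebra with vacuum $I$ and $D=d/dz$. The map $\sigma$ is an automorphism of $A$, of order $T$ if $M\neq0$, and $Y_M(a,z)=a(z)$ makes $M$ a $\sigma$-twisted $A$-module.
\end{theo}

\begin{proof}
By Lemma \ref{dong}, $Y(a,x)b\in A((x))$. Fix a homogeneous $u\in M$. Take homogeneous $a\in A^j$ and $b\in A^k$, and any $c\in A$. Write $a=f\tilde a$ and $b=g\tilde b$, with $f,g\in S$ and $\tilde a,\tilde b\in A_u$.

\emph{The vacuum.} Since $I\in A_u$, \eqref{ev} gives $e_u(Y(I,x)c)=e_u(c)$. Since $\tilde a(z)u$ is a power series, $\tilde a(x+z)u=\tilde a(z+x)u$, and so
\[
e_u(Y(a,x)I)=f(z+x)\,\tilde a(x+z)u=a(z+x)u.
\]
As $u$ is arbitrary, $Y(I,x)=\Id$ and $Y(a,x)I=a(z+x)$. In particular, $a_{-2}I=da/dz$.

\emph{The Jacobi identity.} By \eqref{rule}, passing from $\tilde a,\tilde b$ to $a,b$ multiplies the first two terms of $J(\tilde a,\tilde b)c$ by $f(z+x_1)g(z+x_2)$. It multiplies the third by $f(z+x_2+x_0)g(z+x_2)$, and there \eqref{d2} lets us replace $x_2+x_0$ by $x_1$. Thus
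\begin{equation}\label{rescale}
J(a,b)c=f(z+x_1)\,g(z+x_2)\,J(\tilde a,\tilde b)c.
\end{equation}
Each coefficient on the right is a finite sum. Indeed, at a fixed power of $x_0$, the first two terms of $J(\tilde a,\tilde b)c$ lie in $A((x_1))((x_2))$ and $A((x_2))((x_1))$, and the third has total degree in $x_1,x_2$ bounded below. So in proving that $e_u(J(a,b)c)=0$, we may assume that $a,b\in A_u$.

Put $w=e_u(c)$ and $E=e^{z(\partial_{x_1}+\partial_{x_2})}$. Lemma \ref{eval} applies to $a$, to $b$ and to every $a_nb$. It gives
\begin{align*}
e_u\bigl(Y(a,x_1)Y(b,x_2)c\bigr)&=a(x_1+z)\,b(x_2+z)w=E\,a(x_1)b(x_2)w,\\
e_u\bigl(Y(b,x_2)Y(a,x_1)c\bigr)&=b(x_2+z)\,a(x_1+z)w=E\,b(x_2)a(x_1)w,\\
e_u\bigl(Y(Y(a,x_0)b,x_2)c\bigr)&=(Y(a,x_0)b)(x_2+z)w=E\,(Y(a,x_0)b)(x_2)w.
\end{align*}
At each power of $z$, only finitely many terms of $E$ and of $w$ contribute. So by \eqref{d1} and the Leibniz rule, $E$ commutes with multiplication by the $\delta_i$, and
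\[
e_u(J(a,b)c)=E\Bigl(\delta_1a(x_1)b(x_2)-\varepsilon_{a,b}\,\delta_2b(x_2)a(x_1)-\delta_3(Y(a,x_0)b)(x_2)\Bigr)w.
\]
The expression in parentheses vanishes by Lemma \ref{tautology} with $k=0$. As $u$ is arbitrary, $J(a,b)c=0$ for all homogeneous $a,b\in A$. Hence $A$ is a vertex superalgebra.

\emph{The automorphism and the module.} By Lemma \ref{dong}, $\sigma$ preserves the products, and it fixes $I$. If $M\ne0$, then $0\neq z^{-1/T}I\in A^1$, so $\sigma$ has order exactly $T$. Finally, $M$ is a $\sigma$-twisted $A$-module by Lemma \ref{tautology}.
\end{proof}

\begin{corol}
Let $U\subseteq F$ be a set of homogeneous elements, any two of which, distinct or not, are local. Under \eqref{li}, $I$ and the $F^k$-components of the elements of $U$ generate a $\sigma$-stable vertex superalgebra, for which $M$ is a $\sigma$-twisted module.
\end{corol}

\begin{proof}
Choose a local system containing $U$, and take the subalgebra generated by these elements. It does not depend on the choice, because \eqref{li} involves only $a$ and $b$.
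\end{proof}

A local system on $M\neq0$ contains $zI$, so no operator $d$ satisfies $[d,a(z)]=a'(z)$ for all of its elements. The main theorem of \cite{Li3} must therefore be read without $d$, as we have stated it. For a given even endomorphism $d$, put
\[
F_d=\{a\in F\mid[d,a(z)]=a'(z)\}.
\]
A \emph{local system on $(M,d)$} is a maximal local subspace of $F_d$. The version with $d$ follows by a standard derivation argument (cf.\ \cite{R}).

\begin{corol}\label{withd}
A local system $B$ on $(M,d)$ is a $\sigma$-stable subalgebra of a local system on $M$, and $(M,d)$ is a $\sigma$-twisted $B$-module.
\end{corol}

\begin{proof}
Choose a local system $A\supseteq B$ on $M$. By maximality, $B=A\cap F_d$, so $B$ contains $I$ and is $\sigma$-stable. The map $[d,\cdot\,]$ is a derivation for composition and commutes with scalar series. For $a,b\in B$, the definitions \eqref{prod0} and \eqref{prod} therefore give
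\[
[d,a_nb]=(Da)_nb+a_nDb.
\]
By Remark \ref{D} this equals $D(a_nb)$, so $a_nb\in B$. The conditions on $d$ hold by the definition of $F_d$.
\end{proof}

\begin{propo}
Let $V$ be a vertex superalgebra with an automorphism $\tau$ such that $\tau^T=1$. A linear map $Y_M\colon V\to F$ makes $M$ (resp.\ $(M,d)$) a $\tau$-twisted $V$-module if and only if it is a homomorphism into some local system on $M$ (resp.\ $(M,d)$) and $Y_M\circ\tau=\sigma\circ Y_M$.
\end{propo}

\begin{proof}
Such a homomorphism preserves $Da=a_{-2}\one$, so it pulls back the module structure of Theorem \ref{main} or Corollary \ref{withd}.

Conversely, let $Y_M$ be a twisted module structure. It preserves the vacuum, and it intertwines $\tau$ and $\sigma$ because $Y_M(V^k)\subseteq F^k$. Let $a\in V^k$ and $b\in V$ be homogeneous. If $a_ib=0$ for all $i\ge N$, then \eqref{tj2} gives $[Y_M(a,z_1),Y_M(b,z_2)]_N=0$. So $Y_M(V)$ is local, and it lies in a local system of the required kind. Comparing \eqref{tj2} with \eqref{prod}, we get $Y_M(Y(a,x)b)=Y(Y_M(a),x)Y_M(b)$.
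\end{proof}

\end{document}
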